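# A sharp threshold for strong convergence rates of numerical approximations of stochastic Allen–Cahn systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong convergence rates for stochastic Allen–Cahn equations with space-time white noise are usually derived from a global monotonicity property of the nonlinearity. We determine what happens without it. Consider a reaction–diffusion system with cubic damping, additive space-time white noise, and a local Lipschitz constant of order $|u|^q$. If $q<5$, an explicit full-discrete scheme converges with the rates of the linear equation, almost $1/4$ in time and almost $1/2$ in space. The exponent $5$ is sharp. At $q=5$ the best possible order can be arbitrarily small, and for $q>5$ there need be no polynomial order for any method. We also construct a system with a *polynomial* nonlinearity, additive noise of full rank and lighter than Gaussian tails for which no polynomial strong order is attainable. The positive result extends to damping of any superlinear degree and to superlinear multiplicative noise, throughout the range of Salins' non-explosion condition.

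## 1 Introduction

This article asks which SPDEs of the form

$$du_t=(Au_t+f(u_t))\,dt+\sigma(u_t)\,dW_t\tag{1}$$

can be approximated with a strong rate of convergence. Here $A$ is the Dirichlet Laplacian on $(0,1)$, the solution takes values in $\mathbb R^m$, $W$ is a cylindrical Wiener process on $L^2((0,1);\mathbb R^m)$, and $f$ grows superlinearly.

For the scalar Allen–Cahn equation with additive noise, Becker, Gess, Jentzen, & Kloeden [2] proved that an explicit full-discrete scheme has order almost $1/4$ in time and almost $1/2$ in space. Other schemes and higher orders for additive noise were obtained in [3, 18, 24, 10, 1]. For multiplicative noise, see [19, 17] for strong and [26] for weak error estimates. The analysis in [2] controls the propagation of errors by the global monotonicity condition $\langle f(y)-f(z),y-z\rangle\le C|y-z|^2$. For systems this condition is restrictive; it fails, for example, for complex Ginzburg–Landau nonlinearities with strong dispersion. Some non-monotone equations have been treated by means of exponential moments (Hutzenthaler & Jentzen [13]) or of special structure (e.g., Cui, Hong, & Sun [5]).

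In the opposite direction, there are SDEs with smooth coefficients for which the Euler scheme [12], and indeed every method based on evaluations of the noise [14, 25, 20], has no polynomial strong order. These examples have degenerate noise and non-polynomial coefficients. Non-degenerate noise, on the other hand, gives strong rates for very irregular bounded drifts [7]. Dause, Friz, Jentzen, & Song [8] recently emphasized this contrast, together with the need for optimal rates beyond the monotone case.

We show that monotonicity is not needed below an explicit critical growth exponent, and that non-degenerate noise does not restore a rate above it.

The lower bounds concern the following algorithms. An **$n$-method** first observes $n$ Wiener integrals $\int_0^T\langle k_i,dW\rangle$ with arbitrary deterministic square integrable $k_i$. It then chooses $n$ times $t$ sequentially, each as a measurable function of the earlier observations, and observes *all* Fourier coefficients of $W_t$. Its output $\widehat U_t$ is a measurable function of $t$ and of the observations. We set

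$$\mathcal E_n=\inf_{n\text{-methods}}\ \sup_{t\in[0,T]}\mathbb E\|u_t-\widehat U_t\|_{L^2(0,1)}.$$

We say that $f\colon\mathbb R^m\to\mathbb R^m$ has **damping of degree $\beta$** if there are a norm $|\cdot|$ on $\mathbb R^m$ and constants $c_D,\delta\in(0,1)$, $R_0>0$ such that

$$\ell(f(y+z))\le -c_D|y|^\beta\quad\text{whenever } |y|\ge R_0,\ |z|\le\delta|y|,\ \text{and $\ell$ supports } y.\tag{D}$$

Here a linear functional $\ell$ *supports* $y$ if it has norm one and $\ell(y)=|y|$. The Allen–Cahn nonlinearity has damping of degree three, and in that degree our results read as follows.

**Theorem 1.1.** *Let $T>0$, $u_0=0$ and $\sigma=\mathrm{Id}$. Let $\mathcal F_q$ be the set of all $f\colon\mathbb R^m\to\mathbb R^m$, $m\in\mathbb N$, which have damping of degree $3$ and satisfy $|f(y)-f(z)|\le C(1+|y|+|z|)^q|y-z|$ for some $C$. Let $U$ be the truncated exponential Euler scheme (4) below, with $M$ time steps and $N$ modes, and put $\mathrm{err}_p=(\mathbb E\sup_{t,x}|u_t(x)-U_t(x)|^p)^{1/p}$.*

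*(i) If $q<5$, then for all $f\in\mathcal F_q$, $p\ge1$ and $\theta<1/2$ we have $\mathrm{err}_p\le C(M^{-\theta/2}+N^{-\theta})$.*

*(ii) If $q\ge5$, then for all $f\in\mathcal F_q$, $p\geq 1$ and $0<r<3/(q-2)$ we have $\mathrm{err}_p\le C\exp(-(\log\min\{M,N\})^r)$.*

*(iii) If $5\le q<17/3$, then for every $\tau>0$ there is a smooth $f\in\mathcal F_q$ such that $\mathcal E_n\ge\exp(-\tau(\log n)^{3/(q-2)})$ for all large $n$.*

*(iv) There is a polynomial $f\colon\mathbb R^{12}\to\mathbb R^{12}$ with damping of degree $3$ such that $\mathcal E_n\ge\exp(-C(\log n)^{6/7})$ for all large $n$.*

So the rates of [2] hold throughout $\mathcal F_q$ if and only if $q<5$, and the exponent $3/(q-2)$ is exact for $5\le q<17/3$. Items (i) and (ii) are special cases of Theorem 4.1. That theorem allows damping of degree $\beta>1$ and noise growing like $|u|^\gamma$, and replaces $5$ by $(3\beta+1)/2-2\gamma$. Items (iii) and (iv) follow from Theorem 6.2.

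As far as we know, (iv) is the first example in which polynomial strong orders fail although the drift is polynomial and the noise is additive and non-degenerate. In this example $\mathbb E\exp(\sup_{t,x}|u|^a)<\infty$ for all $a<3$, and the scheme does approximate the *law* of $u$ with the rates in (i).

We do not prove sharpness for $\gamma>0$. The lower bounds also do not cover adaptively chosen integrands $k_i$, or budgets that are bounded only on average.

Let us explain the threshold and the proofs. Heuristically, a peak of height $R$ has width $R^{-1}$, lifetime $R^{-2}$ and probability $\exp(-R^3)$. While it lasts, errors can be amplified by $\exp(R^{q-2})$. The two exponents agree at $q=5$.

For the upper bounds we prove that $\int_0^T\|u_t\|_\infty^k\,dt$ has exponential moments for all $k<5$. The proof combines stopping times of the kind used by Salins [23] and supremum norm estimates as in Cerrai [4] with a supermartingale. The use of exponential moments in place of monotonicity goes back to [13]. No uniform a priori bound for the scheme is needed. For the weak estimate we use a generalized coupling, cf. [15, 11].

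The lower bounds require the amplification to take place. We let a peak create a narrow potential well with exactly one neutral mode, and we make the amplitude of this mode follow an Anosov flow. Realizing vector fields on neutral modes is an idea from deterministic parabolic dynamics [21], and hyperbolicity is tracked by an indefinite quadratic form as in [16]. As in [14], we then compare noises which the method cannot distinguish. A comparison of two noises is not enough here, because an invisible perturbation need not point in an unstable direction. We compare four noises, chosen so that two of the solutions differ by the response to the *square* of the perturbation. This response does lie in the unstable cone. Quadratic functionals of the noise also underlie the polynomial lower bounds of Davie & Gaines [9].

Section 2 contains the a priori bounds, Section 3 the error estimates, and Section 4 the main convergence theorem. Section 5 constructs the counterexamples and analyses them pathwise. Section 6 proves the lower bounds.

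### 1.1 Notation

We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for norms in the space variable, $\|\cdot\|_{L^p}$ for norms of random variables, and $|\!|\!|v|\!|\!|=\sup_{t\le T}\|v_t\|_\infty$. The kernel of $e^{tA}$ is $p_t(x,\cdot)$, with $p_t=0$ for $t\le0$. The projection onto the first $N$ sine modes is $P_N$. For a predictable matrix-valued field $g$ we put $Z[g]_t=\int_0^te^{(t-s)A}g_s\,dW_s$. The upper left Dini derivative is $D^-$. Constants $c,C>0$ may change from line to line.

## 2 A priori bounds for the exact solution

### 2.1 Setting

Let $T,q>0$, $\beta>1$, $0\le\gamma<(\beta+3)/4$ and $u_0\in H^1_0((0,1);\mathbb R^m)$. Let $f$ satisfy (D), and equip $\mathbb R^m$ with the norm from (D). Let $\sigma\colon\mathbb R^m\to\mathbb R^{m\times m}$ satisfy $|\sigma(y)|\le C(1+|y|)^\gamma$. Assume

$$|f(y)-f(z)|\le C(1+|y|+|z|)^q|y-z|,\qquad|\sigma(y)-\sigma(z)|\le C(1+|y|+|z|)^{q/4}|y-z|.\tag{2}$$

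Put

$$\alpha=\frac{\beta+3}2-2\gamma>0,\qquad\kappa=\alpha+\beta-1=\frac{3\beta+1}2-2\gamma.\tag{3}$$

By the usual truncation argument, (1) has a unique continuous mild solution $u$ up to the explosion time of $\|u_t\|_\infty$.

### 2.2 Two elementary estimates

**Lemma 2.1.** *Let $v,F$ be continuous with $v_t=e^{tA}v_0+\int_0^te^{(t-s)A}F_s\,ds$. Suppose that $t>0$, $|v_t(x)|=\|v_t\|_\infty>0$, and $\ell$ supports $v_t(x)$. Then $D^-\|v_t\|_\infty\le\ell(F_t(x))$.*

*Proof of Lemma 2.1.* The point $x$ is interior, and $e^{sA}$ contracts $\|\cdot\|_\infty$ for every norm on $\mathbb R^m$. Hence $\|v_t\|_\infty=\ell(v_t(x))\le\|v_{t-s}\|_\infty+s\,\ell(F_t(x))+o(s)$ as $s\downarrow0$. ∎

**Lemma 2.2.** *For every $\nu>4$ there are $C,p_0$ such that for all $p\ge p_0$ and all predictable $g$,*

$$\big\||\!|\!|Z[g]|\!|\!|\big\|_{L^p}\le C\sqrt p\,\Big\|\Big(\int_0^T\|g_s\|_\infty^\nu\,ds\Big)^{1/\nu}\Big\|_{L^p}.$$

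*In particular, if $\int_0^T\|g_s\|_\infty^\nu ds\le1$, then $\mathbb P(|\!|\!|Z[g]|\!|\!|\ge x)\le Ce^{-cx^2}$.*

*Proof of Lemma 2.2.* Fix $0<a<1/4-1/\nu$ and $p_0>3/(2a)$. Let $Y_t=\int_0^t(t-s)^{-a}e^{(t-s)A}g_s\,dW_s$. The factorization formula [6, Section 5.3] gives $Z[g]_t=\frac{\sin\pi a}{\pi}\int_0^t(t-s)^{a-1}e^{(t-s)A}Y_s\,ds$. Since $e^{tA}$ maps $L^{p_0}(0,1)$ to $L^\infty(0,1)$ with norm at most $Ct^{-1/(2p_0)}$, we obtain

$$|\!|\!|Z[g]|\!|\!|\le C\Big(\int_0^T\!\!\int_0^1|Y_t(x)|^{p_0}\,dx\,dt\Big)^{1/p_0}.$$

By Hölder's inequality, the quadratic variation of the integral defining $Y_t(x)$ is at most

$$C\int_0^t(t-s)^{-2a-1/2}\|g_s\|_\infty^2\,ds\le C\Big(\int_0^T\|g_s\|_\infty^\nu\,ds\Big)^{2/\nu}.$$

Now apply Minkowski's inequality and the Burkholder–Davis–Gundy inequality, whose constant is $O(\sqrt p)$. ∎

### 2.3 Exponential moments

**Proposition 2.3.** *In the setting of Section 2.1 the solution does not explode. For every $a\in(0,\alpha)$ the random variable*

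$$\Xi_a=|\!|\!|u|\!|\!|^a+\int_0^T\|u_t\|_\infty^{a+\beta-1}\,dt$$

*satisfies $\mathbb P(\Xi_a\ge x)\le Ce^{-cx}$ for all $x\geq0$.*

*Proof of Proposition 2.3.* Let $R_*\ge4R_0+1$ be large. Put $S_0=0$, $R_j=\max\{\|u_{S_j}\|_\infty,R_*\}$, $\tau_j=4^\beta c_D^{-1}R_j^{1-\beta}$ and

$$S_{j+1}=(S_j+\tau_j)\wedge\inf\{t\ge S_j:\|u_t\|_\infty\ge2R_j\}.$$

We may assume that $\tau_j\le1$. Let $Z^j=Z[1_{(S_j,S_{j+1}]}\sigma(u)]$, and let $E_j$ be the event that $\|Z^j_t\|_\infty\le\delta R_j/4$ on $[S_j,S_{j+1}]$.

The integrand of $Z^j$ has norm at most $CR_j^\gamma\tau_j^{1/\nu}$ in the sense of Lemma 2.2. Choose $\nu>4$ with $2-2\gamma+2(\beta-1)/\nu\ge a$. Lemma 2.2, applied conditionally and to the noise after $S_j$, gives

$$\mathbb P(E_j^c\mid\mathcal F_{S_j})\le C\exp(-c_*R_j^a),$$

where $C$ and $c_*$ do not depend on $R_*$.

On $E_j$ apply Lemma 2.1 and (D) to $v=u-Z^j$. The norm $\|v_t\|_\infty$ decreases at rate at least $c_D(R_j/4)^\beta$ as long as it exceeds $R_j/4$. Hence $\|u_t\|_\infty\le5R_j/4$ on $[S_j,S_{j+1}]$, so that $S_{j+1}=S_j+\tau_j$, and $R_{j+1}\le\max\{R_j/2,R_*\}$. On $E_j^c$ we still have $R_{j+1}\le2R_j$.

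Put $\theta=2^{-a-1}c_*$, $\theta'=\theta(1-2^{-a})/2$, $C_1=1+\theta'(2R_*)^a$, and

$$X_j=\theta R_j^a+\sum_{i<j}\big(\theta'R_i^a-C_11_{E_i\cap\{R_i\le2R_*\}}\big).$$

If $\theta'R_*^a\ge1$, then $X_{j+1}-X_j\le-1$ on $E_j$. On $E_j^c$ the increment is at most $c_*R_j^a/2$. For large $R_*$ it follows that

$$\mathbb E[e^{X_{j+1}-X_j}\mid\mathcal F_{S_j}]\le e^{-1}+Ce^{-c_*R_*^a/2}\le1.$$

Thus $e^{X_j}$ is a supermartingale, and $\mathbb P(\sup_jX_j\ge x)\le Ce^{-x}$.

Each step on which $E_i\cap\{R_i\le2R_*\}$ occurs has length at least a fixed positive constant. So only boundedly many such steps start before $T$, and $\Sigma=\sum_{i:S_i\le T}R_i^a$ has an exponential tail. In particular only finitely many steps start before $T$, which excludes explosion. Finally, $\|u_t\|_\infty\le2R_i$ on the $i$-th step, whose length is at most $\tau_i$. Hence $\Xi_a\le C\Sigma$. ∎

## 3 Strong error estimates

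### 3.1 Setting

Assume the setting of Section 2.1. For $M,N\in\mathbb N$ put

$$h=M^{-1/2}+N^{-1},\qquad K=\exp\big((\log\log(9/h))^2\big).$$

Let $f_K(y)=f(y\min\{1,K/|y|\})$, and define $\sigma_K$ in the same way. These maps are bounded and Lipschitz continuous with a constant $L_h=CK^C$. This constant grows more slowly than $\exp((\log(1/h))^r)$ for every $r>0$.

Let $\lfloor s\rfloor$ be the largest multiple of $T/M$ not exceeding $s$. The scheme is

$$U_t=e^{tA}P_Nu_0+\int_0^te^{(t-\lfloor s\rfloor)A}P_N\big[f_K(U_{\lfloor s\rfloor})\,ds+\sigma_K(U_{\lfloor s\rfloor})P_N\,dW_s\big].\tag{4}$$

On the time grid it is an explicit recursion in the Brownian increments, and it does not depend on $\beta,\gamma,q$. Define

$$\bar U_t=e^{tA}u_0+\int_0^te^{(t-s)A}f_K(U_s)\,ds+Z[\sigma_K(U)]_t,\qquad\varrho=U-\bar U.$$

### 3.2 The error between the scheme and its integrated version

**Lemma 3.1.** *For all $\theta<1/2$ and $p\ge1$ we have $\||\!|\!|U|\!|\!|\|_{L^p}\le CL_h$ and $\||\!|\!|\varrho|\!|\!|\|_{L^p}\le Ch^\theta$.*

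*Proof of Lemma 3.1.* Fix $\max\{\theta,0\}<\theta_1<\theta_2<1/2$. The kernel in (4) is $\hat p_{t,s}(x)=P_Ne^{(s-\lfloor s\rfloor)A}p_{t-s}(x,\cdot)$. Expansion in the sine basis gives

$$\int_0^T\|p_{t-s}(x,\cdot)-p_{t'-s}(x',\cdot)\|_2^2\,ds\le C(|t-t'|^{1/2}+|x-x'|),$$

$$\int_0^T\|p_{t-s}(x,\cdot)-\hat p_{t,s}(x)\|_2^2\,ds\le C\sum_{k>N}k^{-2}+C\sum_{k\geq 1}k^{-2}\min\{1,k^4M^{-2}\}\le Ch,$$

$$\int_0^T\|\hat p_{t,s}(x)\|_{H^{\theta_1}}^2\,ds\le C\sum_{k\geq1}k^{2\theta_1-2}\le C.$$

The first bound also holds for $\hat p$, because $P_Ne^{(s-\lfloor s\rfloor)A}$ is a contraction on $L^2$. By the Burkholder–Davis–Gundy inequality and Kolmogorov's criterion, the norms of $U$ and $\bar U$ in the parabolic Hölder space $C^{\theta_2/2,\theta_2}$ are at most $CL_h$ in every $L^p$. The initial terms have this regularity because $u_0\in H_0^1$.

We pass from $U_t(x)$ to $\bar U_t(x)$ in four steps and bound each change in $L^p$.

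1. Removing $P_N$ from the initial term costs $CN^{-1/2}$.
2. Removing $P_N$ from $dW$ costs $CL_h^2N^{-\theta_1}$. Indeed, $H^{\theta_1}=D((-A)^{\theta_1/2})$, and therefore $\|(1-P_N)(k g)\|_2\le CN^{-\theta_1}\|k\|_{H^{\theta_1}}\|g\|_{C^{\theta_2}}$.
3. Replacing $U_{\lfloor s\rfloor}$ by $U_s$ costs $CL_h^2h^{\theta_2}$.
4. Replacing $\hat p$ by $p$ costs $CL_hh^{1/2}$.

So $\|\varrho_t(x)\|_{L^p}\le CL_h^2h^{\theta_1}$. Take a grid of mesh $h^2$ in time and $h$ in space, which has $O(h^{-3})$ points, and use the Hölder bounds between the grid points. This gives $\||\!|\!|\varrho|\!|\!|\|_{L^p}\le CL_h^2h^{\theta_1-3/p}$. The claim follows for large $p$, and hence for all $p$. ∎

### 3.3 The error between the exact solution and the scheme

**Proposition 3.2.** *Let $\nu>4$, $0<\theta<1/2$, $p\ge1$, and $\Lambda_t=\int_0^t(1+\|u_s\|_\infty)^{q\nu/4}\,ds$. Then there are $c,C>0$ such that for all small $h$,*

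$$\mathbb P(|\!|\!|u-U|\!|\!|>h^\theta)\le Ch^p+\mathbb P(\Lambda_T\ge c\log(1/h)).$$

*Proof of Proposition 3.2.* Fix $\theta<\theta_1<\theta_2<1/2$ and $p'\ge\max\{p_0,p/(\theta_1-\theta)\}$. Put $d=u-\bar U$ and

$$S=T\wedge\inf\{t:\|u_t\|_\infty\ge K-2\ \text{ or }\ \|d_t\|_\infty\ge1\ \text{ or }\ \|\varrho_t\|_\infty\ge h^{\theta_2}\}.$$

Before $S$ we have $\|U_t\|_\infty\le\|u_t\|_\infty+2\le K$, so the truncation is inactive. For a small $b>0$ let

$$S_j=S\wedge\inf\{t:\Lambda_t\ge jb\},\qquad D_j=h^{\theta_2}+\sup_{t\le S_j}\|d_t\|_\infty\le2.$$

On $(S_j,S_{j+1}]$ we have $\|u_t-U_t\|_\infty\le D_{j+1}$. Restart the mild equation for $d$ at $S_j$. Then (2) and Lemma 2.2 give

$$\|D_{j+1}\|_{L^{p'}}\le\|D_j\|_{L^{p'}}+C(b+\sqrt{p'}\,b^{1/\nu})\|D_{j+1}\|_{L^{p'}}.$$

Choose $b$ so that the last coefficient is at most $1/2$. Then $\|D_j\|_{L^{p'}}\le2^jh^{\theta_2}$. Let $j$ be the integer part of $(\theta_2-\theta_1)\log_2(1/h)$. Markov's inequality gives $\mathbb P(D_j\ge h^\theta)\le h^p$.

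On the event

$$\{D_j<h^\theta,\ \Lambda_T<jb,\ |\!|\!|u|\!|\!|<K-2,\ |\!|\!|\varrho|\!|\!|<h^{\theta_2}\}$$

we have $S_j=S=T$, and hence $|\!|\!|u-U|\!|\!|\le h^\theta$. By Proposition 2.3 and Lemma 3.1, the last two conditions fail with probability at most $Ch^p$. ∎

## 4 Main convergence result

**Theorem 4.1.** *Assume the setting of Section 3.1, and let $p\ge1$ and $0<\theta<1/2$. The following bounds hold with constants independent of $M$ and $N$.*

*(i) If $q<\kappa$, then $\||\!|\!|u-U|\!|\!|\|_{L^p}\le C(M^{-\theta/2}+N^{-\theta})$.*

*(ii) If $q\ge\kappa$ and $0<r<\alpha/(q-\beta+1)$, then $\||\!|\!|u-U|\!|\!|\|_{L^p}\le C\exp(-(\log\min\{M,N\})^r)$.*

*(iii) Let $q$ be arbitrary, and let $\sigma(y)$ be invertible with polynomially bounded inverse. Then $|\mathbb E\Phi(u)-\mathbb E\Phi(U)|\le C(M^{-\theta/2}+N^{-\theta})$ for all functionals $\Phi$ on path space with $|\Phi|\le1$ that are $1$-Lipschitz for $|\!|\!|\cdot|\!|\!|$.*

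*Proof of Theorem 4.1.* By Proposition 2.3 and Lemma 3.1 we may assume that $h$ is small, and

$$\||\!|\!|u-U|\!|\!|\|_{L^p}\le h^\theta+CL_h\,\mathbb P(|\!|\!|u-U|\!|\!|>h^\theta)^{1/(2p)}.\tag{5}$$

Take $\nu>4$ close to $4$ and $a<\alpha$ close to $\alpha$, and write $q'=q\nu/4$.

If $q<\kappa$, Hölder's inequality gives $\Lambda_T\le C(1+\Xi_a)^{1/r'}$ with $r'=(a+\beta-1)/q'>1$. If $q\ge\kappa$, we bound the excess power $q'-(a+\beta-1)$ of $\|u_t\|_\infty$ by the same power of $|\!|\!|u|\!|\!|$. This gives the same inequality with $r'=a/(q'-\beta+1)>r$. In both cases Proposition 2.3 yields

$$\mathbb P(\Lambda_T\ge c\log(1/h))\le C\exp\big(-c'(\log(1/h))^{r'}\big).$$

Items (i) and (ii) now follow from (5) and Proposition 3.2.

For (iii), let $\Gamma\ge1$ and let $\tilde u$ solve

$$d\tilde u=\big(A\tilde u+f_K(\tilde u)+\Gamma(\bar U-\tilde u)\big)dt+\sigma_K(\tilde u)\,dW,\qquad\tilde u_0=u_0.$$

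The difference $d=\tilde u-\bar U$ solves a mild equation with semigroup $e^{t(A-\Gamma)}$. With $t_i=i/\Gamma$, a stochastic convolution for this semigroup can be written as

$$\sum_{t_i\le t}e^{-\Gamma(t-t_i)}Z[1_{(t_i,t_{i+1}]}e^{\Gamma(\cdot-t_i)}g]_t.$$

Lemma 2.2 with $\nu=5$ therefore gives, for $p\ge\max\{p_0,10\}$,

$$\||\!|\!|d|\!|\!|\|_{L^p}\le CL_h\Gamma^{-1/10}\big(\||\!|\!|d|\!|\!|\|_{L^p}+\||\!|\!|\varrho|\!|\!|\|_{L^p}\big).$$

Take $\Gamma=(2CL_h)^{10}$, so that $\||\!|\!|d|\!|\!|\|_{L^p}\le\||\!|\!|\varrho|\!|\!|\|_{L^p}$. By Lemma 3.1, $|\mathbb E\Phi(\tilde u)-\mathbb E\Phi(U)|\le Ch^\theta$.

The additional drift amounts to a shift of the noise by $k=-\Gamma\sigma_K(\tilde u)^{-1}d$. Lemma 3.1, with an exponent larger than $\theta$ and with $p$ large, shows that $\mathbb P(\int_0^T\|k_t\|_2^2dt\ge h^{2\theta})\le Ch$. Switch the additional drift off when this integral reaches $h^{2\theta}$. By Girsanov's theorem and Pinsker's inequality, the law of the resulting process is within total variation distance $h^\theta$ of the law of the solution of (1) with coefficients $f_K,\sigma_K$. That solution equals $u$ unless $|\!|\!|u|\!|\!|\ge K$, which has probability at most $Ch$. ∎

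**Corollary 4.2.** *Let $f$ be a polynomial map of degree $\beta\ge3$ with $\langle f(y),y\rangle\le C-c|y|^{\beta+1}$. Let $\sigma\in C^1$ satisfy $|D\sigma(y)|\le C(1+|y|)^{\gamma-1}$ for some $1\le\gamma<(\beta+3)/4$. Then the bound in Theorem 4.1(i) holds for every $u_0\in H_0^1$.*

*Proof of Corollary 4.2.* The identity $\langle y,f(y+z)\rangle=\langle y+z,f(y+z)\rangle-\langle z,f(y+z)\rangle$ gives (D) for the Euclidean norm and small $\delta$. Condition (2) holds with $q=\beta-1<\kappa$. ∎

The bound on $\gamma$ is the non-explosion condition of Salins [23] for space-time white noise. The corollary covers the Allen–Cahn equation with noise growing like $|u|^\gamma$ for any $\gamma<3/2$. It also covers $f(z)=z-(1+ib)|z|^2z$ on $\mathbb C=\mathbb R^2$ for every real $b$, although this map is not globally monotone when $|b|>\sqrt3$.

## 5 Stochastic Allen–Cahn systems with chaotic peaks

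From now on $\sigma=\mathrm{Id}$, $\gamma=0$, $u_0=0$, and $\beta\ge3$ is an odd integer. Thus $\alpha=(\beta+3)/2$ and $\kappa=(3\beta+1)/2$. Norms of vectors are Euclidean unless stated otherwise.

### 5.1 A polynomial vector field with expanding cones

For a vector field $G$ and a field $Q$ of symmetric matrices, write $Q[\eta]=\langle Q\eta,\eta\rangle$. The Lie derivative is $\mathcal L_GQ[\eta]=\langle((G\cdot\nabla)Q)\eta,\eta\rangle+2\langle Q\,DG\,\eta,\eta\rangle$.

**Lemma 5.1.** *There are a polynomial vector field $G$ on $\mathbb R^7$, a compact smooth domain $\mathcal K$, a smooth field $Q$ near $\mathcal K$, an interior point $y_0$ of $\mathcal K$, a unit vector $\mathbf e$, and $c_1>0$ with the following properties.*

*(i) $G$ points strictly inward on $\partial\mathcal K$.*

*(ii) $\mathcal L_GQ[\eta]\ge Q[\eta]+c_1|\eta|^2$ on $\mathcal K$, and $Q(y_0)[\mathbf e]>0$.*

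*(iii) $G(0)=0$, and $G_i(y)=-cy_i^k+(\text{terms of degree}<k)$ for some $c>0$ and some odd $k\ge3$.*

*Proof of Lemma 5.1.* The matrix $\mathsf C=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ has eigenvalues $e^{\pm t_0}$; let $x^\pm$ be the corresponding coordinates. Let $\mathcal M$ be the quotient of $\mathbb T^2\times\mathbb R$ by $(x,t)\mapsto(\mathsf Cx,t-t_0)$. The vector field $X=\partial_t$ and the forms $\omega^\pm=e^{\pm t}dx^\pm$ descend to this compact three-manifold. The form $Q_0=(\omega^+)^2-(\omega^-)^2-dt^2$ satisfies

$$\mathcal L_XQ_0-Q_0=(\omega^+)^2+3(\omega^-)^2+dt^2>0.$$

By Whitney's theorem we may embed $\mathcal M$ in $\mathbb R^7\setminus\{0\}$. Near $\mathcal M$, let $\pi$ be the nearest point projection and $\mathbf n(y)=y-\pi(y)$. Put

$$G_0=X\circ\pi-\Gamma\mathbf n,\qquad Q[\eta]=Q_0[D\pi\,\eta]-|D\mathbf n\,\eta|^2.$$

At points of $\mathcal M$ we have $(\mathcal L_{G_0}Q-Q)[\eta]=(\mathcal L_{X\circ\pi}Q-Q)[\eta]+2\Gamma|\eta^\perp|^2$, where $\eta^\perp$ is the normal component. The first term is positive definite on tangent vectors. So the sum is positive definite for large $\Gamma$, and it remains so on a thin closed tubular neighbourhood $\mathcal K\not\ni0$. Moreover $\langle G_0,\mathbf n\rangle=-\Gamma|\mathbf n|^2$. Thus (i) and (ii) hold for $G_0$, with $y_0\in\mathcal M$ and $\mathbf e$ parallel to $\partial_{x^+}$.

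Both properties are open in $C^1(\mathcal K)$. Extend $G_0$ smoothly with $G_0(0)=0$, and approximate it in $C^1$ by a polynomial field vanishing at $0$. Finally subtract $(y_i/b_0)^k$ from the $i$-th component, where $b_0=1+\max_{\mathcal K}|y|$ and $k$ is odd and large. ∎

### 5.2 Setting

We treat a polynomial case (P) and a smooth case (S) together.

**The potential.** In case (P) let $\mathcal V(s)=s$. In case (S) let $\mathcal V$ be smooth and non-decreasing, with $\mathcal V(s)\le s$, $\mathcal V(s)=s$ on $[0,2]$, and $\mathcal V=3$ on $[4,\infty)$.

The bottom $E$ of the spectrum of $-\partial_\xi^2+\mathcal V(\xi^2)$ on $L^2(\mathbb R)$ lies in $[0,1]$, while the essential spectrum is contained in $[3,\infty)$. So $E$ is a simple isolated eigenvalue with a smooth positive eigenfunction $\varphi\in H^1(\mathbb R)$, $\|\varphi\|_2=1$. For some $c_0\in(0,1]$ the operator $\mathcal S=-\partial_\xi^2+\mathcal V(\xi^2)-E$ satisfies

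$$\mathcal S\varphi=0,\qquad\langle\mathcal Sr,r\rangle\ge c_0\|r\|_{H^1}^2\quad\text{for }r\perp\varphi.\tag{6}$$

Let $P$ be obtained from $G$ by dividing the homogeneous part of degree $j$ by $\int\varphi^{j+1}$, for each $j\geq1$. Then $P$ also has property (iii) of Lemma 5.1, and

$$\int\varphi\,P(y\varphi)\,d\xi=G(y),\qquad\int\varphi^2\,DP(y\varphi)\,d\xi=DG(y).\tag{7}$$

Put $L_0=1+b_0\|\varphi\|_\infty$ and $L=3L_0$.

**The nonlinearity.** Choose the remaining ingredients as follows.

- **Case (P).** Let $\beta=3$, $q=11/2$, $B=1$, $\chi\equiv1$, $\lambda(r)=r^{22}$ and $\mu(r)=r^3$. In this case $q$ is only a scaling parameter, and not the exponent in (2).
- **Case (S).** Let $\kappa\le q<\kappa+2/3$ and $B\ge1$. Let $\chi\in C_c^\infty(\mathbb R^7)$ equal $1$ on $\{|y|\le2L\}$. Let $\lambda,\mu$ be smooth and non-decreasing, with $\lambda=0$ and $\mu=1$ on $(-\infty,1]$, and with $\lambda(r)=Br^q$ and $\mu(r)=\sqrt B\,r^{(q-\beta-1)/2}$ for $r\ge2$.

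Write $u=(u_1,\dots,u_5,v)\in\mathbb R^5\times\mathbb R^7$; subscripts on $u$ now denote components. For a small $\varepsilon>0$ define

$$f_i(u)=-u_i^\beta\quad(1\le i\le5),\qquad f_v(u)=-v^\beta+u_4u_5\,\mathbf e+\mathcal N(u_1,u_2,u_3,v),\tag{8}$$

$$\mathcal N=\lambda\,\chi(\mu v)\Big[\big(E-\mathcal V(\mu^2(u_2^2+u_3^2))\big)v+\varepsilon\mu^{-1}P(\mu v)\Big].$$

Here $\lambda=\lambda(u_1)$, $\mu=\mu(u_1)$, and $v^\beta$ is taken componentwise. The component $u_1$ sets the speed, $u_2$ shapes the well, $u_3$ opens it, and $u_4,u_5$ feed a perturbation into it.

**Lemma 5.2.** *The map $f$ has damping of degree $\beta$ for the maximum norm. In case (P) it is a polynomial. In case (S) it is smooth and satisfies (2).*

*Proof of Lemma 5.2.* Take $\delta=1/2$ in (D). The supporting functionals of $y$ are convex combinations of signed coordinates of maximal modulus. So it suffices to show that the $i$-th component of $f(u)$, multiplied by the sign of the $i$-th component of $u$, is at most $-c|u|_\infty^\beta$ whenever $|u|_\infty$ is large and this component of $u$ has modulus at least $|u|_\infty/3$.

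The term $u_4u_5\mathbf e$ is of lower order, so it remains to bound $\operatorname{sign}(v_i)\mathcal N_i$ from above. In case (S) it vanishes, since $\mu\ge1$. In case (P) it is at most

$$|u_1|^{19}\big(E|\mu v_i|+\varepsilon\operatorname{sign}(\mu v_i)P_i(\mu v)\big).$$

This is non-positive if $|\mu v|$ exceeds a certain constant. Otherwise $|u_1|\le1$, because $|v|$ is large, and the expression is bounded.

In case (P), $f$ is a polynomial because $P(0)=0$. In case (S), $\mathcal N=(\lambda/\mu)\Psi(\mu u_2,\mu u_3,\mu v)$, where $\Psi(z)$, $D\Psi(z)$ and $D\Psi(z)z$ are bounded. Hence $|Df(u)|\le C(1+|u|)^q$. ∎

**Scales.** Let $R$ be large. Put $\rho=R^{1/4}$ in case (P) and $\rho=R$ in case (S). In both cases

$$w:=R^{(1-\beta)/2},\qquad\lambda_*:=\lambda(\rho)=BR^q,\qquad\mu_*:=\mu(\rho)=\frac{w\sqrt{\lambda_*}}R,\qquad\Theta:=\lambda_*w^2=BR^{q-\beta+1}.$$

Since $q<\kappa+2/3$, we can fix $\varsigma$ with $(q-\beta-1)/2<\varsigma<\kappa/6$. Then $\mu_*R^{-\varsigma}=O(R^{-c})$.

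We work on the time interval $[0,4w^2]$. We use $\tilde x=(x-\frac12)/w$ and the *fast variables*

$$s=\lambda_*(t-3w^2)\in[-3\Theta,\Theta],\qquad\xi=\sqrt{\lambda_*}\,(x-\tfrac12).$$

Fix a smooth $\zeta\colon\mathbb R\to[0,1]$ which equals $1$ on $[-1,1]$, is supported in $[-2,2]$, and has $\sqrt{1-\zeta^2}$ smooth. Put $\vartheta(\xi)=\zeta(\xi/\log R)$ and $\bar\vartheta=\sqrt{1-\vartheta^2}$.

**The control.** Define

$$\psi_1=\rho\,a_1(t)\zeta(\tilde x),\qquad\psi_2=R\,a_1(t)\,\tilde x\,\zeta(\tilde x/2),\qquad\psi_3=a_3(t)\zeta(\tilde x/2).$$

The functions $a_1,a_3$ start at $0$. They are constant except for the following transitions, each a rescaled copy of one fixed smooth monotone profile.

- $a_1$ rises to $1$ on $[w^2,2w^2]$.
- $a_3$ rises to $2$ on $[0,w^2]$, falls to $2/\mu_*$ on $[2w^2,3w^2]$, and falls to $0$ while $s\in[0,1]$.

Let $a_4\ge0$ be a fixed smooth function of $s$ with support in $(2,3)$ and integral $1$. Define $H$ on $[0,4w^2]$, and as zero afterwards, by

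$$H_i=(\partial_t-\partial_x^2)\psi_i+\psi_i^\beta\ \ (i\le3),\qquad H_4=H_5=0,\qquad H_v=\frac{\lambda_*}{\mu_*}a_4(s)\vartheta(\xi)\varphi(\xi)\,y_0.$$

The components $H_1,H_2$ contribute $O(R^{2\beta}w^3)=O(R^\alpha)$ to $\iint|H|^2\,dx\,dt$. The component $H_3$ contributes $O(w^{-1}+\lambda_*w\mu_*^{-2})=O(R^2/w)=O(R^\alpha)$. The component $H_v$ contributes $O(\sqrt{\lambda_*}\mu_*^{-2})=o(R^\alpha)$. Hence, for large $R$,

$$\iint|H|^2\,dx\,dt\le C_0R^\alpha,\qquad\text{with $C_0$ independent of $B$ and $\varepsilon$}.\tag{9}$$

**The pathwise problem.** In the rest of this section, $u_1,u_2,u_3$ and $Z$ are given continuous functions with $|u_i-\psi_i|\le2R^{-\varsigma}$ and $|Z|\le3R^{-\varsigma}$. We assume that $Z$ vanishes for $t=0$ and for $x\in\{0,1\}$. For a continuous scalar function $F^0$ with $|F^0|\le1/\mu_*$ we consider a continuous solution of

$$v_t=\int_0^te^{(t-t')A}\big[-v^\beta+\mathcal N(u_1,u_2,u_3,v)+F^0\mathbf e+H_v\big]_{t'}\,dt'+Z_t.\tag{10}$$

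Constants in terms such as $C\varepsilon$ and $O(\varepsilon)$ do not depend on $\varepsilon,B,R$. We first fix $\varepsilon$ small, independently of $B$, and then let $R\to\infty$. Terms $o(1)$ and $O(R^{-c})$ refer to this limit and are uniform in the data. Norms are taken in the fast variables unless stated otherwise.

### 5.3 Reduction to the neutral mode

Put

$$\omega=\frac{\lambda(u_1)}{\lambda_*},\qquad b=\frac{\mu(u_1)}{\mu_*},\qquad\mathcal W=\omega\big(\mathcal V(\mu(u_1)^2(u_2^2+u_3^2))-E\big).$$

**Lemma 5.3.** *For large $R$ the following hold.*

*(i) Everywhere, $0\le\omega\le2$, $|b|\le1+o(1)$ and $\mathcal W\ge-2$.*

*(ii) If $s\le0$ or $|\xi|\ge2$, then $\mathcal W\ge\omega-2/\lambda_*$.*

*(iii) If $s\ge1$ and $|\xi|\le2\log R$, then $\omega-1$, $b-1$ and $\mathcal W-\mathcal V(\xi^2)+E$ are $O(R^{-c})$.*

*Proof of Lemma 5.3.* Item (i) follows from $|u_1|\le\rho+o(1)$ and $E\le1$. For $t\ge2w^2$ and $|\tilde x|\le1$ we have

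$$u_1=\rho+O(R^{-c}),\qquad\mu_*u_2=\xi+O(R^{-c}),\qquad\mu_*u_3=\mu_*a_3+O(R^{-c}).\tag{11}$$

This proves (iii).

For (ii), consider first points with $u_1\le1$. There $\omega\le1/\lambda_*$, so $\mathcal W\ge-\omega\ge\omega-2/\lambda_*$. At points with $u_1>1$ we have $t\ge w^2$, $|\tilde x|\le2$ and $\mu(u_1)\ge1$, and it suffices to show that $\mu(u_1)^2(u_2^2+u_3^2)\ge2$. For $t\le2w^2$ this holds because $u_3=2+o(1)$. For $t\ge2w^2$ and $1\le|\tilde x|\le2$ it holds because $|u_2|\ge R-1$. For $t\ge2w^2$ and $|\tilde x|\le1$ it follows from (11), since $\mu_*a_3\ge2$ or $|\xi|\ge2$. ∎

For a solution $v$ of (10) put

$$V=\mu_*v,\qquad Y=V-\mu_*Z,\qquad y=\int\vartheta\varphi\,Y\,d\xi,\qquad r=\vartheta Y-y\varphi.$$

We regard $r$ as a function on $\mathbb R$. It is orthogonal to $\varphi$.

**Lemma 5.4.** *If $\varepsilon$ is small and $R$ is large, then $\|Y_s\|_\infty\le L$ for all $s\in[-3\Theta,\Theta]$. Moreover $|y(5)-y_0|\le C\varepsilon$, and for $s\in[3,\Theta]$,*

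$$y\in\mathcal K,\qquad\|r\|_2\le C\varepsilon,\qquad|y'-\varepsilon G(y)|\le C\varepsilon^2.$$

*Proof of Lemma 5.4.* We argue up to the first time at which $\|Y\|_\infty=L$ or $|y|=b_0$, and show that there is no such time. Before it the cutoff $\chi$ is inactive, and

$$\partial_sY=\partial_\xi^2Y-\mathcal WV+\varepsilon\omega\,b^{-1}P(bV)+a_4\vartheta\varphi\,y_0+O(\lambda_*^{-1}).\tag{12}$$

Here $|V-Y|\le z_*:=3\mu_*R^{-\varsigma}=O(R^{-c})$. Also $\varepsilon|b^{-1}P(bV)|\le|V|/3$ for small $\varepsilon$, since $P(0)=0$.

*Step 1: the supremum norm.* Suppose that $\|Y\|_\infty\ge2z_*$. At a maximum point of $|Y|$ we then have $|Y|/2\le\langle V,Y/|Y|\rangle\le|V|\le3|Y|/2$. If Lemma 5.3(ii) applies at this point, Lemma 2.1 gives

$$D^-\|Y\|_\infty\le C/\lambda_*+L_0a_4.\tag{13}$$

The first term contributes only $O(\Theta/\lambda_*)=O(w^2)$ over the whole time interval. Hence $\|Y\|_\infty=O(R^{-c})$ for $s\le0$. For $s\in[0,2]$, Lemma 5.3(i) gives $D^-\|Y\|_\infty\le C\|Y\|_\infty+C/\lambda_*$ instead. So $\|Y\|_\infty=O(R^{-c})$ up to $s=2$.

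*Step 2: the neutral mode.* We have $\vartheta\partial_\xi^2Y=\partial_\xi^2(\vartheta Y)-2\partial_\xi(\vartheta'Y)+\vartheta''Y$, and $\|\vartheta'\|_2+\|\vartheta''\|_2\to0$. For $s\ge2$, (12) and Lemma 5.3(iii) therefore give

$$\partial_s(\vartheta Y)=-\mathcal S(\vartheta Y)+\varepsilon\vartheta P(Y)+a_4\varphi\,y_0+o(1)\quad\text{in }H^{-1}(\mathbb R).$$

Test this equation with $r$, and use (6) and $|\vartheta P(Y)|\le C|\vartheta Y|$. We obtain

$$\tfrac12\tfrac d{ds}\|r\|_2^2\le-c_0\|r\|_{H^1}^2+C\varepsilon(b_0+\|r\|_2)\|r\|_2+o(1)\|r\|_{H^1}.$$

Since $\|r(2)\|_2=o(1)$, it follows that $\|r\|_2\le C\varepsilon$.

Next test with $\varphi$. The difference $\vartheta P(Y)-P(\vartheta Y)$ is bounded in $L^2$ and vanishes for $|\xi|\le\log R$, so its contribution is $o(1)$. Also $|P(\vartheta Y)-P(y\varphi)|\le C|r|$. By (7),

$$y'=a_4y_0+\varepsilon G(y)+O(\varepsilon^2).$$

Thus $y(s)=y_0\int_2^sa_4+O(\varepsilon)$ on $[2,5]$, and in particular $y(3)\in\mathcal K$. By Lemma 5.1(i), $y$ stays in $\mathcal K$ afterwards. So $|y|<b_0$.

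*Step 3: closing the argument.* For $s\ge2$, both $Y$ and $(\partial_s-\partial_\xi^2)Y$ are bounded by $C$ on $[s-1,s]\times[-3,3]$. By interior regularity for the heat equation, $r_s$ is $C$-Lipschitz on $[-2,2]$. Together with $\|r\|_2\le C\varepsilon$ this gives $|r|\le C\varepsilon^{2/3}\le1$ there. Hence $|Y|\le L_0$ on $[-2,2]$.

Whenever $\|Y\|_\infty>L_0$, the maximum is therefore attained outside $[-2,2]$, and (13) applies. It follows that $\|Y\|_\infty\le2L_0+o(1)<L$. ∎

### 5.4 Separation of solutions

Put $c_\varphi=\frac12\min_{[-2,2]}\varphi$.

**Proposition 5.5.** *Let $v^1,v^2$ solve (10) with the same $u_1,u_2,u_3,Z$, and with forcings $F^1,F^2$ bounded by $1/\mu_*$. Suppose that $F=\mu_*(F^2-F^1)/\lambda_*$ is supported in $\{(s,\xi)\in[3,4]\times[-2,2]\}$ and that*

$$\iint|F|\,d\xi\,ds\le2\varpi,\qquad\iint F\varphi\,d\xi\,ds\ge c_\varphi\varpi\qquad\text{for some }\varpi\ge e^{-\varepsilon\Theta/3}.$$

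*If $\varepsilon$ is small and $R$ is large, then in the original variables*

$$\int_0^{4w^2}\|v^2_t-v^1_t\|_{L^2(0,1)}\,dt\ \ge\ \Delta_R:=\tfrac\varepsilon2\,\mu_*^{-1}\lambda_*^{-5/4}.$$

*Proof of Proposition 5.5.* Lemma 5.4 applies to both solutions. Let $V,y,r$ be the quantities associated with $v^1$. The difference $d=\mu_*(v^2-v^1)$ vanishes for $s\le3$ and solves

$$\partial_sd=(\partial_\xi^2-\mathcal W)d+\varepsilon\omega\mathcal Bd+O(\lambda_*^{-1})d+F\mathbf e,\qquad\mathcal B=\int_0^1DP\big(b(V+\theta d)\big)\,d\theta,\tag{14}$$

with $|\mathcal B|\le C$. Define

$$\eta=\int\vartheta\varphi\,d\;d\xi,\qquad\mathcal D=\|\vartheta d-\eta\varphi\|_2^2+\int\omega\bar\vartheta^2|d|^2\,d\xi,\qquad\mathcal Q=Q(y)[\eta]-\sqrt\varepsilon\,\|d\|_2^2.$$

By (6) and Lemma 5.3(iii),

$$\|(\partial_\xi^2-\mathcal W)(\vartheta\varphi)\|_2=o(1).\tag{15}$$

*Step 1: the perturbation enters the cone.* Since $\mathcal W\ge-2$, the propagator of $\partial_\xi^2-\mathcal W$ on $[3,5]$ has a non-negative kernel bounded by $e^4$ times the heat kernel. Duhamel's formula gives

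$$\|d_s\|_2\le C\int_3^s\|d_{s'}\|_2\,ds'+C\int_3^s(s-s')^{-1/4}\int|F(s',\xi)|\,d\xi\,ds'.$$

By Gronwall's inequality, $\int_3^5\|d\|_2\,ds+\|d_5\|_2\le C\varpi$. Testing (14) with $\vartheta\varphi$ and using (15), we get $\eta(5)=\mathbf e\iint F\varphi+O(\varepsilon\varpi)$. Since $y(5)=y_0+O(\varepsilon)$ and $Q(y_0)[\mathbf e]>0$, it follows that

$$\mathcal Q(5)\ge c\varpi^2.\tag{16}$$

*Step 2: the energy estimate.* From $\vartheta^2+\bar\vartheta^2=1$ we have

$$\|\partial_\xi d\|_2^2=\|\partial_\xi(\vartheta d)\|_2^2+\|\partial_\xi(\bar\vartheta d)\|_2^2-\int(\vartheta'^2+\bar\vartheta'^2)|d|^2.$$

Apply (6) and Lemma 5.3(iii) to $\vartheta d$, and Lemma 5.3(ii) to $\bar\vartheta d$. This gives

$$\langle(-\partial_\xi^2+\mathcal W)d,d\rangle\ge c_0\mathcal D-o(1)\|d\|_2^2.$$

Moreover $\int\omega|d|^2\le2|\eta|^2+2\mathcal D$. Hence for $s\ge4$,

$$\tfrac d{ds}\|d\|_2^2\le-c_0\mathcal D+C\varepsilon|\eta|^2+o(1)\|d\|_2^2\le\|d\|_2^2.\tag{17}$$

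*Step 3: expansion.* Suppose that $\|d\|_2\le\varepsilon$ on all of $[5,\Theta]$. For $|\xi|\le\log R$ we have $b(V+\theta d)=y\varphi+r+\theta d+o(1)$. By (7) and Lemma 5.4,

$$\int_{\operatorname{supp}\vartheta}\varphi^2\omega\mathcal B\,d\xi=DG(y)+O(\varepsilon).$$

Test (14) with $\vartheta\varphi$, write $\vartheta d=\eta\varphi+(\vartheta d-\eta\varphi)$, and use (15). We find

$$\eta'=\varepsilon DG(y)\eta+O\big(\varepsilon^2|\eta|+\varepsilon\sqrt{\mathcal D}\big)+o(1)\|d\|_2.$$

Combine this with $y'=\varepsilon G(y)+O(\varepsilon^2)$, Lemma 5.1(ii) and (17). The result is

$$\mathcal Q'-\varepsilon\mathcal Q\ge(c_1\varepsilon-C\varepsilon^{3/2})|\eta|^2-C\varepsilon|\eta|\sqrt{\mathcal D}+c_0\sqrt\varepsilon\,\mathcal D+(\varepsilon^{3/2}-o(1))\|d\|_2^2.$$

We have $C\varepsilon|\eta|\sqrt{\mathcal D}\le c_0\sqrt\varepsilon\,\mathcal D+C'\varepsilon^{3/2}|\eta|^2$. So the right-hand side is non-negative for small $\varepsilon$ and large $R$. By (16),

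$$C\varepsilon^2\ge\mathcal Q(\Theta)\ge c\varpi^2e^{\varepsilon(\Theta-5)}\ge c\,e^{\varepsilon\Theta/3-5\varepsilon},$$

which is false for large $R$.

Consequently $\|d_{s_*}\|_2\ge\varepsilon$ for some $s_*\in[5,\Theta]$. By (17), $\|d_s\|_2\ge\varepsilon/2$ on $[s_*-1,s_*]$. Returning to the original variables gives the claim. ∎

## 6 Lower bounds for strong approximation errors

### 6.1 Setting

Assume the setting of Section 5.2, with $\varepsilon$ fixed as in Lemma 5.4 and Proposition 5.5, and consider (1) with the nonlinearity (8). By Lemma 5.2 and Proposition 2.3 it has a unique global solution. Let $Z=Z[\mathrm{Id}]=(Z_1,\dots,Z_5,Z_v)$. Let $\Omega_R$ be the event that all twelve components of $Z$ are bounded in modulus by $R^{-\varsigma}$ on $[0,4w^2]\times[0,1]$.

### 6.2 A small ball estimate

We use the Gaussian correlation inequality of Royen [22]: a centred Gaussian measure $\mathsf m$ satisfies $\mathsf m(C_1\cap C_2)\ge\mathsf m(C_1)\,\mathsf m(C_2)$ for all closed symmetric convex sets $C_1,C_2$. It extends from finite dimensions to the events below by monotone approximation.

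**Lemma 6.1.** *We have $\mathbb P(\Omega_R)\ge\exp(-o(R^\alpha))$.*

*Proof of Lemma 6.1.* By independence it suffices to treat one component. Choose $0<\theta<1/2$ with $3\varsigma/\theta<\kappa$. With probability at least $1/2$, the $C^{\theta/2,\theta}$-seminorm of this component on $[0,1]^2$ is at most a constant.

On that event it suffices to bound the component by $R^{-\varsigma}/2$ on a grid of mesh $\ell^2$ in time and $\ell$ in space, where $\ell=cR^{-\varsigma/\theta}$. The grid has $O(w^2\ell^{-3}+\ell^{-1})=O(R^{\alpha-c})$ points, because $w^2R^\kappa=R^\alpha$ and $\kappa/3<\alpha$. The variances are bounded, so each of these pointwise bounds has probability at least $cR^{-\varsigma}$. All events involved are symmetric and convex, and the correlation inequality gives the claim. ∎

### 6.3 Lower bounds for arbitrary methods

**Theorem 6.2.** *Let $T>0$, $m=12$, $\sigma=\mathrm{Id}$ and $u_0=0$.*

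*(i) Let $\beta\ge3$ be odd, $\kappa\le q<\kappa+2/3$ and $\tau>0$. Then there is a smooth $f$ satisfying (D) and (2) such that for all large $n$,*

$$\mathcal E_n\ge\exp\big(-\tau(\log n)^{\alpha/(q-\beta+1)}\big).$$

*(ii) There is a polynomial $f$ satisfying (D) with $\beta=3$ such that $\mathcal E_n\ge\exp(-C(\log n)^{6/7})$ for all large $n$.*

*Proof of Theorem 6.2.* Fix an $n$-method with integrands $k_1,\dots,k_n$. Define $R$ by

$$\Theta=BR^{q-\beta+1}=33\,\varepsilon^{-1}\log n.\tag{18}$$

We take $n$ so large that $4w^2\le T$. None of the largeness conditions on $n$ below depends on the method.

We regard the solution and the output as measurable functions of the noise, and put

$$\mathrm{Err}(W)=\int_0^{4w^2}\|u_t-\widehat U_t\|_{L^2(0,1)}\,dt.$$

For an adapted field $\mathcal H$ let $W^{\mathcal H}=W+\int_0^\cdot\mathcal H\,dt$. Suppose that $\iint|\mathcal H|^2\le\Gamma$ for a constant $\Gamma$. By Girsanov's theorem the law of $W^{\mathcal H}$ is equivalent to that of $W$, and the solution driven by $W^{\mathcal H}$ solves (1) with the additional forcing $\mathcal H$. The Cauchy–Schwarz inequality gives

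$$\mathbb P(W^{\mathcal H}\in\mathcal A)^2\le e^{\Gamma}\,\mathbb P(W\in\mathcal A)\quad\text{for every measurable }\mathcal A.\tag{19}$$

*Step 1: invisible shifts.* Divide the fast time interval $[3,4]$ into $4n$ equal intervals $I_j$, and divide each $I_j$ into $n+1$ equal parts. On each part place a rescaled copy of a fixed non-zero function in $C_c^\infty(0,1)$ with mean zero, multiplied by $\zeta(\xi)$.

For each $j$ these functions span a space of dimension $n+1$. It contains a function $g_j$ with $\iint g_j^2\,d\xi\,ds=n^{-10}$ such that

$$h_j:=(\partial_t-\partial_x^2)g_j,\quad\text{placed in the fourth component,}$$

is orthogonal to $k_1,\dots,k_n$. We have $|g_j|\le Cn^{-4}$, $|h_j|\le C\lambda_*n^{-2}$ and $\int h_j\,dt=0$. So a shift by $h_j$ changes neither the $n$ Wiener integrals nor $W_t$ at times outside the interior of $I_j$. Put $g=\sum_jg_j$.

*Step 2: four noises.* Let $(u_1,\dots,u_5,v)$ be the solution driven by $W^H$. Define the adapted shift $J$ by

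$$J_5=(\partial_t-\partial_x^2)g+(\bar u_5+g)^\beta-\bar u_5^\beta,\qquad J_v=-\bar u_4\,g\,\mathbf e,\qquad J_1=\dots=J_4=0,$$

where $\bar u_i$ is $u_i$ clipped to $[-1,1]$. By (9), each of the shifts $H$, $H+J$, $H+h_j$, $H+J+h_j$ has squared norm at most $2C_0R^\alpha$.

We now work on $\Omega_R$ and up to time $4w^2$. Put $\psi_4=\psi_5=0$. Since $x\mapsto-x^\beta$ is decreasing, Lemma 2.1 applied to $u_i-\psi_i-Z_i$ gives $|u_i-\psi_i|\le2R^{-\varsigma}$ for $i\le5$. In particular the clipping is inactive. Let $u_4'$ be the fourth component of the solution driven by $W^{H+h_j}$. The same argument, with $Z_4+g_j$ in place of $Z_4$, gives $|u_4'|\le4R^{-\varsigma}$.

By pathwise uniqueness, the four solutions share $u_1,u_2,u_3$, and their other components are as follows.

| shift | 4th component | 5th component | $F^0$ in (10) | last component |
|---|---|---|---|---|
| $H$ | $u_4$ | $u_5$ | $u_4u_5$ | $v$ |
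| $H+J$ | $u_4$ | $u_5+g$ | $u_4u_5$ | $v$ |
| $H+h_j$ | $u_4'$ | $u_5$ | $F^1=u_4'u_5$ | $v^1$ |
| $H+J+h_j$ | $u_4'$ | $u_5+g$ | $F^2=u_4'u_5+(u_4'-u_4)g$ | $v^2$ |

Note that the first two rows have the same last component.

*Step 3: $v^1$ and $v^2$ separate.* We have $|F^1|,|F^2|\le CR^{-2\varsigma}\le1/\mu_*$. In the fast variables, $d=u_4'-u_4$ satisfies $\|d_s-g_{j,s}\|_2\le\lambda_*^{-1}\int_3^s\|d_{s'}\|_2\,ds'$. Therefore

$$\sup_{s\in[3,4]}\|d_s-g_{j,s}\|_2\le2\lambda_*^{-1}\int\|g_{j,s}\|_2\,ds\le2\lambda_*^{-1}(4n)^{-1/2}n^{-5}.$$

Also $\int\|g_s\|_2\,ds\le(4n)^{1/2}n^{-5}$ and $g_jg=g_j^2$. It follows that

$$\iint|(u_4'-u_4)g-g_j^2|\,d\xi\,ds\le2\lambda_*^{-1}n^{-10}.$$

So Proposition 5.5 applies with $\varpi=\mu_*\lambda_*^{-1}n^{-10}\ge n^{-11}=e^{-\varepsilon\Theta/3}$. On $\Omega_R$, and for every $j$,

$$\int_0^{4w^2}\|v^2_t-v^1_t\|_{L^2(0,1)}\,dt\ge\Delta_R.\tag{20}$$

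*Step 4: conclusion.* The two runs of the method on $W^H$ and $W^{H+J}$ do not depend on $j$. Together they query at most $2n$ times, so they miss the interiors of at least half of the intervals $I_j$. Hence there are a deterministic $j$ and an event $\Omega'\subset\Omega_R$ with $\mathbb P(\Omega')\ge\mathbb P(\Omega_R)/2$ on which both runs miss the interior of $I_j$.

By induction over the queries, on $\Omega'$ the method gives the same output for $W^H$ and $W^{H+h_j}$. It also gives the same output for $W^{H+J}$ and $W^{H+J+h_j}$. Write $v^2-v^1=(v^2-v)+(v-v^1)$. By (20) and the triangle inequality, the four values of $\mathrm{Err}$ add up to at least $\Delta_R$ on $\Omega'$.

For one of the four shifts $\mathcal H$ we therefore have $\mathbb P(\mathrm{Err}(W^{\mathcal H})\ge\Delta_R/4)\ge\mathbb P(\Omega_R)/8$. The quantity $\Delta_R$ is only polynomially small in $R$. By (19) and Lemma 6.1, for large $n$,

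$$\sup_{t\le T}\mathbb E\|u_t-\widehat U_t\|_{L^2(0,1)}\ge\frac{\mathbb E\,\mathrm{Err}(W)}{4w^2}\ge\frac{\Delta_R}{16w^2}\Big(\frac{\mathbb P(\Omega_R)}8\Big)^2e^{-2C_0R^\alpha}\ge e^{-3C_0R^\alpha}.$$

With (18) this becomes

$$\mathcal E_n\ge\exp\Big(-3C_0\Big(\frac{33\log n}{\varepsilon B}\Big)^{\alpha/(q-\beta+1)}\Big).$$

In case (S) the constants $C_0$ and $\varepsilon$ do not depend on $B$, so a large $B$ gives (i). In case (P) the exponent is $3/(11/2-2)=6/7$, which gives (ii). ∎
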